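\documentclass[a4paper,10pt,twoside]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\def\bbC{\mathbb{C}}
\def\bbR{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lk}{lk}

\newtheorem{counter*}[subsubsection]{$\!\!$}
\newenvironment{Def*}{\begin{counter*} {\bf Definition.}}{\end{counter*}}
\newenvironment{Prop*}{\begin{counter*} {\bf Proposition.}}{\end{counter*}}
\newenvironment{Lem*}{\begin{counter*} {\bf Lemma.}}{\end{counter*}}
\newenvironment{Cor*}{\begin{counter*} {\bf Corollary.}}{\end{counter*}}
\newenvironment{Th*}{\begin{counter*} {\bf Theorem.}}{\end{counter*}}
\newenvironment{Rem*}{\begin{counter*} \rm {\bf Remark.}}{\end{counter*}}
\newenvironment{Pt*}{\begin{counter*} \rm}{\end{counter*}}

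\title{\textbf{\huge{Mixtures of classical and free convolution: \\ densities and atoms}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gamma$ be a finite graph with a probability measure on $\bbR$ at each vertex. Let $\mu_\Gamma$ be the $\varepsilon$-free convolution of these measures, in which adjacent vertices are classically independent and non-adjacent vertices are free. We show that $\mu_\Gamma$ has a bounded density as soon as the largest atoms at some two non-adjacent vertices have total mass less than $1$. This is a special case of an explicit inequality of Kolmogorov--Rogozin type, valid for every graph. We also show that no atom of $\mu_\Gamma$ can decrease when an edge is added to $\Gamma$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a finite simple graph with vertex set $V$, and let $(\mu_v)_{v\in V}$ be probability measures on $\bbR$. The graph product of the algebras $L^\infty(\mu_v)$ contains self-adjoint variables $x_v$ of law $\mu_v$ which commute along the edges of $\Gamma$ and are otherwise as free as possible: M\l otkowski \cite{M04}, Speicher--Wysocza\'nski \cite{SW16}, Caspers--Fima \cite{CF17}. The law $\mu_\Gamma$ of
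$$X=\sum_{v\in V}x_v$$
is called the \emph{$\varepsilon$-free convolution} of the $\mu_v$. It is the limiting density of states of a sum of independent unitarily invariant random matrices acting on overlapping legs of a tensor product: Morampudi--Laumann \cite{ML19}, Charlesworth--Collins \cite{CC21}. For measures with two atoms, it is the spectral measure of a sum of generators of a right-angled Hecke algebra.

\vskip5pt

When $\Gamma$ is complete, $\mu_\Gamma$ is the classical convolution. It may be purely atomic, or singular continuous. Its concentration on intervals of a given length is controlled by the Kolmogorov--Rogozin inequality \cite{R61}, but there is no smoothing at smaller scales.

\vskip5pt

When $\Gamma$ has no edges, $\mu_\Gamma$ is the free convolution, which is far more regular. Its atoms were determined by Bercovici--Voiculescu \cite{BV98}. Belinschi proved that the free convolution of two measures, neither of them a point mass, has no singular continuous part \cite{B08}. He also proved that its density is bounded if the two largest atoms have total mass less than $1$, under a condition at infinity which holds for compact supports \cite{B14}. These results rest on the scalar subordination functions of Voiculescu \cite{V93} and Biane \cite{Bi98}.

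\vskip5pt

For a general graph, much is known about norms and limit theorems, see Collins--Miyagawa \cite{CM24} and C\'ebron--Oliveira Santos--Youssef \cite{COY24}. The atoms of the graph product \emph{algebra} were found by Charlesworth--Jekel \cite{CJ25}. To our knowledge, it has remained open whether the smoothing of singular measures by free convolution persists in $\mu_\Gamma$, except when $\Gamma$ is built from points by disjoint unions and joins, so that $\mu_\Gamma$ is an iterated free and classical convolution. The difficulty is that subordination now takes values in a von Neumann algebra which is in general infinite dimensional and noncommutative, and the boundary theory of scalar holomorphic functions does not apply. The purpose of this article is to prove that the smoothing does persist, for every graph and with explicit constants.

\vskip5pt

For the density, fix $\delta>0$ and let $1-p_v(\delta)$ be the supremum of the $\mu_v$-masses of the open intervals of length $2\delta$. Let $\Lambda$ be the maximum of $\sum_v c_vp_v(\delta)$ over all weights $c_v\geq0$ whose sum on each clique of $\Gamma$ is at most $1$. Our first theorem, \ref{thm1}, implies that if $\Lambda>1$, then $\mu_\Gamma$ is absolutely continuous and
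$$\Big\|\frac{d\mu_\Gamma}{dt}\Big\|_\infty\leq\frac{\sqrt{\Lambda}}{\delta(\Lambda-1)}.$$
In particular, Belinschi's condition on the atoms at a \emph{single} pair of non-adjacent vertices forces a bounded density, whatever the rest of the graph and the other measures may be. If $\Lambda=1$, the distribution function of $\mu_\Gamma$ is H\"older continuous of exponent $\frac12$. If $\Lambda<1$, no atom has mass larger than $1-\Lambda$. The threshold $1$, the exponent $\frac12$, the mass $1-\Lambda$ and the order of decay $\Lambda^{-1/2}$ are all attained by graphs without edges.

\vskip5pt

The proof uses the decomposition of the $L^2$-space of the graph product along the right-angled Coxeter group of $\Gamma$. For each vertex $v$, the resolvent $(z-X)^{-1}$ becomes a vector valued function of a point $t$ in the spectrum of $x_v$. We observe that, thanks to the trace, the Gram kernel of this function is a \emph{divided difference} of a unitary valued function of $t$. So it stays bounded off the diagonal. If the density is large, this forces a proportion of at least about $p_v(\delta)$ of the resolvent to lie on words which end in $v$. But the last letters of a word form a clique.

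\vskip5pt

For the atoms, our second theorem, \ref{thm2}, says that $\mu_\Gamma(\{\lambda\})\leq\mu_{\Gamma'}(\{\lambda\})$ for all $\lambda\in\bbR$ whenever $\Gamma'$ is obtained from $\Gamma$ by adding edges. Hence every atom of $\mu_\Gamma$ is a sum of atoms of the $\mu_v$, and its mass lies between the free and the classical value. For sums of variables, this extends to all graphs the minimality of atoms under freeness due to Arizmendi--C\'ebron--Speicher--Yin \cite{ACSY24}; atoms of operator valued free convolutions are studied by Belinschi--Bercovici--Liu \cite{BBL21}. We derive the theorem from a comparison of logarithmic potentials on the whole upper half-plane.

\vskip5pt

We do not obtain the full Lebesgue decomposition. If $\Lambda\leq1$ for every $\delta$, we do not know whether $\mu_\Gamma$ can have a singular continuous part when $\Gamma$ has at least two vertices and is not a join. Nor do we claim that the condition $\Lambda>1$ is optimal for each individual graph. The last section illustrates both theorems, and this gap, on thick right-angled buildings.

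\vskip5pt

{\it Notation:} A \emph{clique} is a set of pairwise adjacent vertices, and the \emph{link} $\lk(v)$ is the set of neighbours of $v$. We write $\bbC^+$ for the open upper half-plane and always put $\eta=\im z$ for $z\in\bbC^+$. For a bounded operator $a$, we put $\im a=(a-a^*)/2i$, and $a>0$ means that $a$ is positive and invertible. If $\im a>0$, then the spectrum of $a$ lies in $\bbC^+$. For every invertible $a$ one has
\begin{equation}\label{iminv}
-\im(a^{-1})=(a^{-1})^*(\im a)\,a^{-1}.
\end{equation}
Scalar products are linear in the first variable.

\section{The graph product}

\subsection{Right-angled Coxeter groups and descents}

Our reference for Coxeter groups is \cite{BB05}.

\begin{Pt*}\label{descents}
Let $W$ be the group generated by $V$, with the relations $v^2=1$ for all $v$ and $uv=vu$ for adjacent $u,v$. Let $\ell$ be its length function. For $J\subset V$, let $W_J$ be the subgroup generated by $J$. A vertex $v$ is a \emph{descent} of $w\in W$ if $\ell(wv)<\ell(w)$. The descents of $w$ generate a finite group, so they form a clique. We denote by $W^v$ the set of elements of which $v$ is not a descent. Thus
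$$W=W^v\sqcup W^vv\hskip15pt\text{and}\hskip15pt W_{\lk(v)}\subset W_{V\setminus\{v\}}\subset W^v.$$
\end{Pt*}

\begin{Lem*}\label{coxlemma}
The set $W^v$ is stable under left multiplication by any vertex $u\neq v$ and under right multiplication by any $u\in\lk(v)$. The set $W^v\setminus W_{\lk(v)}$ is stable under left multiplication by $v$.
\end{Lem*}

\begin{proof}
Let $w\in W^v$ and $u\in V$, and suppose that $uw\notin W^v$. By the exchange condition, $uw=wv$. Passing to the abelianization of $W$, we get $u=v$. So $w$ lies in the centralizer of $v$, which is $W_{\lk(v)}\times\{1,v\}$, and hence $w\in W_{\lk(v)}$. Moreover, $vw\in W_{\lk(v)}$ is impossible for $w\in W^v$. This proves the assertions on left multiplication. If $u\in\lk(v)$ and $w_0$ is the shortest element of a coset $w_0W_{\{u,v\}}$, then this coset meets $W^v$ in $\{w_0,w_0u\}$. This proves the remaining assertion.
\end{proof}

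\subsection{Recollections on graph products of von Neumann algebras}

\begin{Pt*}\label{fock}
Let $M_v=L^\infty(\mu_v)$, with the trace given by $\mu_v$, and let $M_v^\circ$ be the subspace of functions of mean zero. We use the following properties of the graph product $(M,\tau)$, for which we refer to \cite{M04,CF17}. It is a von Neumann algebra with a faithful normal tracial state, generated by copies of the $M_v$, and $M_u$ commutes with $M_v$ if $u$ and $v$ are adjacent. There is an orthogonal decomposition
$$L^2(M)=\bigoplus_{w\in W}\cH_w,\hskip15pt\cH_1=\bbC1,$$
such that, for any reduced expression $w=v_1\cdots v_r$, multiplication identifies $\cH_w$ with the Hilbert tensor product of the $L^2$-closures of $M^\circ_{v_1},\dots,M^\circ_{v_r}$. In particular, left multiplication by $M_u$ preserves $\cH_w\oplus\cH_{uw}$, and right multiplication by $M_u$ preserves $\cH_w\oplus\cH_{wu}$.

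For $J\subset V$, the subalgebra $M_J$ generated by the $M_v$, $v\in J$, is the graph product for the induced subgraph, and $L^2(M_J)=\bigoplus_{w\in W_J}\cH_w$. The trace preserving conditional expectation onto $M_J$ is the restriction of the orthogonal projection onto $L^2(M_J)$.
\end{Pt*}

\begin{Def*}
Let $x_v$ be the function $t\mapsto t$, viewed as a self-adjoint operator affiliated with $M_v$. The \emph{$\varepsilon$-free convolution} $\mu_\Gamma$ is the law, with respect to $\tau$, of the affiliated operator $X=\sum_vx_v$. For $z\in\bbC^+$ we put
$$g(z)=\int\frac{d\mu_\Gamma(t)}{z-t}\hskip15pt\text{and}\hskip15pt\rho(z)=-\im g(z)>0.$$
\end{Def*}

Thus $\rho/\pi$ is the Poisson integral of $\mu_\Gamma$.

\begin{Pt*}\label{trunc}
Unbounded supports will be dealt with by truncation. Replace each $x_v$ by $x_v1_{\{|x_v|\leq R\}}$, call the new sum $X_R$, and put $\epsilon_R=\sum_v\mu_v(\{|t|>R\})$. There is a projection $r\in M$ with $\tau(r)\geq1-\epsilon_R$ and $Xr=X_Rr$. For $\lambda\in\bbR$ and $N>|\lambda|$, the projections $1_{[-N,\lambda]}(X)$, $1_{(\lambda,N]}(X_R)$ and $r$ have zero intersection, so their traces add up to at most $2$. The same holds with $X$ and $X_R$ interchanged. Letting $N\to\infty$, we see that the distribution functions of $X$ and $X_R$ differ by at most $\epsilon_R$ everywhere, cf. \cite{BV93}.
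\end{Pt*}

\subsection{The decomposition at a vertex}\label{vertex}

In this subsection all $\mu_u$ have compact support, and we fix a vertex $v$. The function $\omega$ constructed below is an instance of Voiculescu's operator valued subordination \cite{V00,BMS17}. We need its realization on Hilbert space, so we give the construction in full.

\begin{Pt*}\label{directint}
We put
$$D=M_{\lk(v)},\hskip15pt y=X-x_v\in M_{V\setminus\{v\}},\hskip15pt\cK=\bigoplus_{w\in W^v}\cH_w.$$
Let $\Pi_v$ be the orthogonal projection of $L^2(M)$ onto $\cK$, and let $e$ be the orthogonal projection of $\cK$ onto $L^2(D)$. By \ref{fock}, the map $\xi\otimes a\mapsto\xi a$ is a unitary isomorphism
$$L^2(\mu_v;\cK)=\cK\otimes L^2(\mu_v)\stackrel{\simeq}{\longrightarrow}L^2(M).$$
Under this isomorphism, $\Pi_v$ sends a function to its mean, and right multiplication by $x_v$ is multiplication by $t$.

By \ref{coxlemma}, left multiplication by $y$ preserves $\cK$, left multiplication by $x_v$ preserves $(1-e)\cK$, and right multiplication by $D$ preserves $\cK$. Hence
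$$A:=y+x_v(1-e)$$
is a bounded self-adjoint operator on $\cK$. Both $A$ and $e$ commute with the right action of $D$. For $\xi\in L^2(D)$ and $a\in M_v$, we have $x_v\xi a=\xi x_va$. Consequently, left multiplication by $X$ acts on $L^2(\mu_v;\cK)$ by the formula
\begin{equation}\label{fibre}
(X\varphi)(t)=(A+te)\varphi(t).
\end{equation}
\end{Pt*}

\begin{Pt*}\label{omega}
Let $z\in\bbC^+$. The operator $e(z-A)^{-1}e$ on $L^2(D)$ commutes with the right action of $D$. So it is left multiplication by an element $g_0\in D$. We have
\begin{equation}\label{img0}
-\im g_0=\eta\,e(\bar z-A)^{-1}(z-A)^{-1}e>0.
\end{equation}
Hence $g_0$ is invertible, and we may define elements of $D$ by
$$\omega=g_0^{-1},\hskip15pt H=\im\omega,\hskip15pt R_t=(\omega-t)^{-1}\quad(t\in\bbR).$$
Here $H=\omega^*(-\im g_0)\,\omega>0$, by \eqref{iminv}. The function $z\mapsto\omega$ is holomorphic, and $\omega=z+O(1)$ as $z\to\infty$. Viewing $\omega$ as a vector in $L^2(D)\subset\cK$, we put
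$$\xi=(z-A)^{-1}\omega\in\cK.$$
\end{Pt*}

\begin{Prop*}\label{resolvent}
The vector $f=(z-X)^{-1}\in L^2(M)$ corresponds to the function $t\mapsto f_t:=\xi R_t$. For all $t,t'\in\bbR$ one has
$$k(t,t'):=\eta\langle f_t,f_{t'}\rangle=\tau(R_{t'}^*HR_t).$$
\end{Prop*}

\begin{proof}
We have $e\xi=g_0\omega=1$, and so $(z-A-te)\xi=\omega-t$. Multiplying on the right by $R_t$ gives $(z-A-te)f_t=1$. By \eqref{fibre}, this is the first assertion. Since $f_t=(z-A)^{-1}(\omega R_t)$, formula \eqref{img0} gives
$$\eta\langle f_t,f_{t'}\rangle=\tau\big(R_{t'}^*\omega^*(-\im g_0)\,\omega R_t\big)=\tau(R_{t'}^*HR_t).\qedhere$$
\end{proof}

\section{The density and divided differences}

\subsection{The concentration inequality}

\begin{Def*}\label{defLambda}
For $\delta>0$ let
$$p_v(\delta)=1-\sup_{t\in\bbR}\mu_v\big((t-\delta,t+\delta)\big).$$
Call a family $(c_v)_{v\in V}$ of non-negative numbers \emph{admissible} if $\sum_{v\in C}c_v\leq1$ for every clique $C$. We define
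$$\Lambda(\delta)=\max\Big\{\sum_{v\in V}c_vp_v(\delta)\ :\ (c_v)\text{ admissible}\Big\}.$$
\end{Def*}

\begin{Pt*}\label{Phi}
Let $m_v$ be the largest mass of an atom of $\mu_v$, with $m_v=0$ if there is no atom. Then $p_v(\delta)$ increases to $1-m_v$ as $\delta$ decreases to $0$. The indicator function of a set of pairwise non-adjacent vertices is admissible. So is the constant function $1/\kappa$, where $\kappa$ is the largest size of a clique.

We shall use the continuous increasing function
$$\Phi(s)=\left\{\begin{array}{ll}
1-\sqrt{1-s^2/4}&\text{if }0\leq s\leq\sqrt2,\\[3pt]
1-1/s&\text{if }s\geq\sqrt2.
\end{array}\right.$$
Since $s\sqrt{1-s^2/4}\leq1$ on $[0,\sqrt2]$, we have $\Phi(s)\geq1-1/s$ for all $s>0$. We also have $\Phi(s)\geq s^2/8$ on $[0,\sqrt2]$.
\end{Pt*}

\begin{Th*}\label{thm1}
Let $\Gamma$ be a finite graph and let $(\mu_v)_{v\in V}$ be arbitrary probability measures on $\bbR$. Let $\delta>0$ and $\Lambda=\Lambda(\delta)$. Then, for all $z\in\bbC^+$,
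\begin{equation}\label{master}
\Lambda\,\Phi\big(\delta\rho(z)\big)+\eta\,\rho(z)\leq1.
\end{equation}
In particular:
\begin{enumerate}
\item If $\Lambda>1$, then $\mu_\Gamma$ is absolutely continuous, with density at most $\dfrac{\sqrt\Lambda}{\delta(\Lambda-1)}$.
\item If $\Lambda\leq1$, then for all $\lambda\in\bbR$ and $\eta>0$
$$\mu_\Gamma(\{\lambda\})\leq1-\Lambda\hskip15pt\text{and}\hskip15pt\mu_\Gamma([\lambda-\eta,\lambda+\eta])\leq2\big(1-\Lambda+\sqrt{\eta/\delta}\,\big).$$
\end{enumerate}
\end{Th*}

\begin{proof}
The inequality \eqref{master} is the subject of the next two subsections. Here we deduce 1 and 2 from it.

Suppose $\Lambda>1$. If $\delta\rho\leq\sqrt2$, then $(\delta\rho)^2/8\leq1/\Lambda$. If $\delta\rho\geq\sqrt2$, then $\delta\rho\leq\Lambda/(\Lambda-1)$, and also $\Lambda\leq1/\Phi(\sqrt2)<8$. In both cases
$$\delta\rho\leq\frac{\sqrt{8\Lambda}}{\Lambda-1}.$$
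A measure whose Poisson integral is bounded by a constant has a density bounded by the same constant. As $\sqrt8<\pi$, we obtain 1.

Suppose $\Lambda\leq1$, and put $m=\eta\rho(\lambda+i\eta)$. From $\Phi(s)\geq1-1/s$ we get $m^2\leq(1-\Lambda)m+\eta/\delta$, whence $m\leq1-\Lambda+\sqrt{\eta/\delta}$. On the other hand,
$$m=\int\frac{\eta^2\,d\mu_\Gamma(t)}{(t-\lambda)^2+\eta^2}$$
is at least $\mu_\Gamma(\{\lambda\})$, and at least $\frac12\mu_\Gamma([\lambda-\eta,\lambda+\eta])$. This gives the second inequality of 2, and the first follows by letting $\eta\to0$.
\end{proof}

\subsection{The Gram kernel as a divided difference}

We return to the situation of \ref{vertex}. The kernel $k$ of \ref{resolvent} is positive semi-definite. Its diagonal values can be arbitrarily large, but we shall see that its other values cannot. The tool is Liv\v{s}ic's characteristic function \cite{L54} of the dissipative operator $\omega$,
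$$S_t=1-2i\,H^{1/2}R_tH^{1/2}\in D\hskip15pt(t\in\bbR).$$

\begin{Prop*}\label{divdiff}
The elements $S_t$ are unitary, and for $t\neq t'$
$$k(t,t')=\frac{1-\tau(S_tS_{t'}^*)}{2i(t-t')}.$$
In particular, $|t-t'|\,|k(t,t')|^2\leq|\im k(t,t')|$.
\end{Prop*}

\begin{proof}
For all real $t,t'$ we have
$$R_t-R_{t'}^*=R_t\big((\omega^*-t')-(\omega-t)\big)R_{t'}^*=(t-t')R_tR_{t'}^*-2iR_tHR_{t'}^*.$$
Therefore
\begin{eqnarray*}
S_tS_{t'}^*&=&1-2iH^{1/2}\big(R_t-R_{t'}^*+2iR_tHR_{t'}^*\big)H^{1/2}\\
&=&1-2i(t-t')\,H^{1/2}R_tR_{t'}^*H^{1/2}.
\end{eqnarray*}
For $t=t'$ this gives $S_tS_t^*=1$, so $S_t$ is unitary, the algebra $D$ being finite. Since $\tau$ is a trace,
$$\tau(H^{1/2}R_tR_{t'}^*H^{1/2})=\tau(R_{t'}^*HR_t)=k(t,t'),$$
and the formula follows. Finally, $|\tau(S_tS_{t'}^*)|^2\leq1$ reads
$$1+4(t-t')\im k(t,t')+4(t-t')^2|k(t,t')|^2\leq1,$$
which implies the last assertion.
\end{proof}

\begin{Pt*}\label{Psi}
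Fix $\delta>0$ and put $\Psi(s)=s\,\Phi(\delta s)$ for $s\geq0$. Then
$$s-\Psi(s)=\left\{\begin{array}{ll}
s\sqrt{1-\delta^2s^2/4}&\text{if }\delta s\leq\sqrt2,\\[3pt]
1/\delta&\text{if }\delta s\geq\sqrt2.
\end{array}\right.$$
The function $r\mapsto r\sqrt{1-\delta^2r^2/4}$ is concave on $[0,2/\delta]$, and takes its maximal value $1/\delta$ at $r=\sqrt2/\delta$. So $s-\Psi(s)$ is the maximum of this function over the points $r\leq s$ of $[0,2/\delta]$, and $\Psi$ is convex. As $\Psi(0)=0$, it follows that $\Psi(s+s')\geq\Psi(s)+\Psi(s')$.
\end{Pt*}

\begin{Lem*}\label{apart}
If $|t-t'|\geq\delta$, then
$$\eta\|f_t-f_{t'}\|^2\geq\Psi(k(t,t))+\Psi(k(t',t')).$$
\end{Lem*}

\begin{proof}
Put $s=k(t,t)+k(t',t')$ and $r=2|k(t,t')|$. By the Cauchy--Schwarz inequality, $r\leq s$. By \ref{divdiff}, we have $|\im k(t,t')|\geq\delta r^2/4$. Hence
$$(2\re k(t,t'))^2=r^2-4(\im k(t,t'))^2\leq r^2(1-\delta^2r^2/4).$$
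So $r\leq2/\delta$, and $2\re k(t,t')\leq s-\Psi(s)$ by \ref{Psi}. We conclude that
$$\eta\|f_t-f_{t'}\|^2=s-2\re k(t,t')\geq\Psi(s)\geq\Psi(k(t,t))+\Psi(k(t',t')).\qedhere$$
\end{proof}

\subsection{The mass of the descents}

\begin{Prop*}\label{mass}
Assume that all $\mu_u$ have compact support. Let $z\in\bbC^+$, $f=(z-X)^{-1}$ and $\rho=\rho(z)$. Then $\eta\|f\|^2=\rho$ and, for every vertex $v$,
$$\eta\|(1-\Pi_v)f\|^2\geq p_v(\delta)\,\rho\,\Phi(\delta\rho).$$
\end{Prop*}

\begin{proof}
The first equality is the spectral theorem for $X$. By \ref{resolvent}, it may be written as $\int k(t,t)\,d\mu_v(t)=\rho$. Since $\Pi_v$ is the mean, $\|(1-\Pi_v)f\|^2$ is the variance of $t\mapsto f_t$. Using \ref{apart}, and then the symmetry in $t$ and $t'$, we find
\begin{eqnarray*}
\eta\|(1-\Pi_v)f\|^2&=&\frac12\iint\eta\|f_t-f_{t'}\|^2\,d\mu_v(t)\,d\mu_v(t')\\
&\geq&\iint_{|t-t'|\geq\delta}\Psi(k(t,t))\,d\mu_v(t)\,d\mu_v(t')\\
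&\geq&p_v(\delta)\int\Psi(k(t,t))\,d\mu_v(t).
\end{eqnarray*}
By Jensen's inequality, the last integral is at least $\Psi(\rho)=\rho\,\Phi(\delta\rho)$.
\end{proof}

\begin{Pt*}
We can now prove \eqref{master}. Assume first that all supports are compact, and let $(c_v)$ be admissible. The operator $\sum_vc_v(1-\Pi_v)$ acts on $\cH_w$ by the scalar $\sum c_v$, the sum being over the descents $v$ of $w$. This scalar is at most $1$ by \ref{descents}, and it is $0$ for $w=1$. The component of $f$ in $\cH_1$ is $\tau(f)=g(z)$. Hence
$$\sum_vc_v\,\eta\|(1-\Pi_v)f\|^2\leq\eta\|f\|^2-\eta|g(z)|^2\leq\rho-\eta\rho^2.$$
We insert \ref{mass}, divide by $\rho$ and maximize over $(c_v)$. This gives \eqref{master}.

In general we truncate as in \ref{trunc}. Each $p_v(\delta)$ changes by at most $\epsilon_R$, and the law of $X_R$ converges weakly to $\mu_\Gamma$. So \eqref{master} passes to the limit $R\to\infty$. The proof of \ref{thm1} is complete.
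\end{Pt*}

The two admissible families mentioned in \ref{Phi} yield the following consequences.

\begin{Cor*}\label{pair}
If $m_u+m_v<1$ for some pair of distinct non-adjacent vertices $u,v$, then $\mu_\Gamma$ is absolutely continuous with bounded density. The bound depends only on $\mu_u$ and $\mu_v$.
\end{Cor*}

\begin{proof}
For small $\delta$ we have $\Lambda(\delta)\geq p_u(\delta)+p_v(\delta)>1$, and $\sqrt\Lambda/(\Lambda-1)$ is a decreasing function of $\Lambda>1$.
\end{proof}

\begin{Cor*}\label{clt}
Suppose that $\Gamma$ has $n$ vertices and no clique of size larger than $\kappa$, and that $p_v(\delta)\geq p>0$ for all $v$. If $np\geq2\kappa$, then $X/\sqrt n$ has a density bounded by $\frac2\delta\sqrt{\kappa/p}$.
\end{Cor*}

\begin{proof}
We have $\Lambda\geq np/\kappa\geq2$, so that $\sqrt\Lambda/(\Lambda-1)\leq2/\sqrt\Lambda\leq2\sqrt{\kappa/(np)}$.
\end{proof}

\begin{Rem*}\label{sharp}
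Let $\Gamma$ have no edges, so that $\Lambda(\delta)=\sum_vp_v(\delta)$. If $\sum_v(1-m_v)<1$, then the spectral projections of the largest atoms intersect in a projection of trace at least $1-\sum_v(1-m_v)$. So the bound on atoms in \ref{thm1} is attained in the limit $\delta\to0$. Next, let all $\mu_v$ be equal to the uniform measure on $\{-1,1\}$, so that $\Lambda(1)=n/2$. For $n=2$, the measure $\mu_\Gamma$ is the arcsine law. Its density is unbounded and its H\"older exponent is exactly $\frac12$. For $n\geq3$, the variance of $\mu_\Gamma$ is $n$, so the supremum of its density is at least $1/\sqrt{12n}$. Our upper bound is asymptotic to $\sqrt{2/n}$.
\end{Rem*}

\section{The atoms and determinants}

\subsection{Recollections on the Fuglede--Kadison determinant}\label{FK}

Let $N$ be a von Neumann algebra with a faithful normal tracial state $\tau$. The determinant of an invertible element $a\in N$ is $\Delta(a)=\exp\tau(\log|a|)$. It is multiplicative, and satisfies $\Delta(e^b)=e^{\re\tau(b)}$ \cite{FK52}. By Jensen's inequality, $\Delta(a)\leq\|a\|_2$. If $\im a>0$, the principal logarithm of $a$ is defined, and $\log\Delta(a)=\re\tau(\log a)$. If moreover $a$ depends holomorphically on $z$, then
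$$\frac{d}{dz}\tau(\log a)=\tau(a'a^{-1}).$$
When all $\mu_v$ have compact support, we consider the logarithmic potential
$$U_\Gamma(z)=\int\log|z-t|\,d\mu_\Gamma(t)=\log\Delta(z-X)\hskip15pt(z\in\bbC^+).$$
By dominated convergence,
\begin{equation}\label{atomlimit}
\mu_\Gamma(\{\lambda\})=\lim_{\eta\to0}\frac{U_\Gamma(\lambda+i\eta)}{\log\eta}.
\end{equation}

\subsection{Monotonicity in the graph}

\begin{Th*}\label{thm2}
Let $\Gamma$ and $\Gamma'$ be graphs on the same set $V$ of $n\geq1$ vertices, such that every edge of $\Gamma$ is an edge of $\Gamma'$. Let $(\mu_v)_{v\in V}$ be arbitrary probability measures on $\bbR$. Then
$$\mu_\Gamma(\{\lambda\})\leq\mu_{\Gamma'}(\{\lambda\})\hskip15pt\text{for all }\lambda\in\bbR.$$
If the $\mu_v$ have compact support, then moreover
\begin{equation}\label{potential}
U_{\Gamma'}(z)\leq U_\Gamma(z)+\frac{n-1}{2}\log2\hskip15pt\text{for all }z\in\bbC^+.
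\end{equation}
\end{Th*}

\begin{proof}
For compact supports, the inequality between the atoms follows from \eqref{potential} and \eqref{atomlimit}, since $\log\eta\to-\infty$. It extends to all measures by \ref{trunc}, because truncation changes the mass of a point by at most $2\epsilon_R$. As for \eqref{potential}, we can pass from $\Gamma$ to $\Gamma'$ in at most $n-1$ steps, each of which only adds edges at one vertex. A single step is treated in \ref{onestep} below.
\end{proof}

\begin{Cor*}\label{sums}
The mass of $\mu_\Gamma$ at any point is at least that of the free convolution of the $\mu_v$, and at most that of their classical convolution. In particular, every atom of $\mu_\Gamma$ is of the form $\sum_vt_v$, where $t_v$ is an atom of $\mu_v$.
\end{Cor*}

\subsection{The determinant of $z-X$}

From here to the end of the section, the supports are compact. We fix a vertex $v$ and keep the notation of \ref{vertex}.

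\begin{Pt*}\label{twoomegas}
Let $N_1=M_{\lk(v)\cup\{v\}}=D\,\bar\otimes\,M_v$ and $N_2=M_{V\setminus\{v\}}$. Both algebras contain $D$, and we have $x_v\in N_1$ and $y\in N_2$. Let $E$ be the conditional expectation of $M$ onto $D$. Since $ef_t=R_t$, we have
$$G:=E\big((z-X)^{-1}\big)=\int R_t\,d\mu_v(t).$$
This element commutes with $\omega$, and $-\im G>0$. We put
$$F=G^{-1},\hskip15pt\omega_1=\omega,\hskip15pt\omega_2=z+F-\omega_1,\hskip15pt H_j=\im\omega_j.$$
Then $\im F>0$, $H_1>0$ and $H_1+H_2=\eta+\im F$. The functions $F,\omega_1,\omega_2$ are holomorphic in $z$, and each of them is $z+O(1)$ as $z\to\infty$.
\end{Pt*}

\begin{Lem*}\label{subord}
The inverses $G_1=(\omega_1-x_v)^{-1}\in N_1$ and $G_2=(\omega_2-y)^{-1}\in N_2$ exist, and $E(G_1)=E(G_2)=G$. The elements $B_j=G_jF-1\in N_j$ satisfy $E(B_j)=0$ and
$$E(B_1^*H_1B_1)=H_2-\eta,\hskip15pt E(B_2^*H_2B_2)=H_1-\eta.$$
In particular, $H_2\geq\eta$.
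\end{Lem*}

\begin{proof}
The element $G_1$ is the function $t\mapsto R_t$, so $E(G_1)=G$. Let $P$ be the orthogonal projection onto $L^2(N_2)\subset\cK$. It commutes with right multiplication by $N_2$. The element $P(f)$ is the conditional expectation of $f$ onto $N_2$, and so it is bounded. By \ref{directint} and \ref{resolvent}, we have $P(f)=P(\xi)G$ and
$$P(fx_v)=P(\xi)\int tR_t\,d\mu_v(t)=P(\xi)(G\omega-1)=P(f)(\omega-F).$$
Applying $P$ to the identity $f(z-y-x_v)=1$, we get $P(f)(\omega_2-y)=1$. As $N_2$ is finite, $\omega_2-y$ is invertible with inverse $G_2=P(f)$, and $E(G_2)=E(f)=G$.

It follows that $E(B_j)=0$. By \eqref{iminv}, we have $G_j^*H_jG_j=-\im G_j$ and $-\im G=G^*(\im F)G$. Hence $E(G_j^*H_jG_j)=G^*(\im F)G$. Multiplying by $F^*$ on the left and by $F$ on the right, we obtain
$$\im F=E\big((1+B_j)^*H_j(1+B_j)\big)=H_j+E(B_j^*H_jB_j).$$
It remains to use $H_1+H_2=\eta+\im F$.
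\end{proof}

The next identity is an operator valued analogue of the formula for the potential of a periodic Jacobi matrix on a tree, Banks--Breuer--Garza-Vargas--Seelig--Simon \cite{BBGSS24}.

\begin{Lem*}\label{detformula}
For all $z\in\bbC^+$, one has $\Delta(z-X)=\Delta(\omega_1-x_v)\,\Delta(\omega_2-y)\,\Delta(F)^{-1}$.
\end{Lem*}

\begin{proof}
The four elements have strictly positive imaginary part. So the function
$$h(z)=\tau\log(\omega_1-x_v)+\tau\log(\omega_2-y)-\tau\log F-\tau\log(z-X)$$
is holomorphic on $\bbC^+$. The derivatives $\omega_1'$, $\omega_2'$ and $F'$ lie in $D$. By \ref{FK} and \ref{subord},
$$h'(z)=\tau\big((\omega_1'+\omega_2'-F')G\big)-\tau(G)=0.$$
For $z=i\eta$ with $\eta\to\infty$, each of the four elements is $z+O(1)$, so that $h(z)\to0$. Hence $h=0$, and we take real parts.
\end{proof}

\subsection{Adding edges at a vertex}

\begin{Prop*}\label{onestep}
Suppose that $\Gamma'$ is obtained from $\Gamma$ by adding edges which all contain $v$. Then $U_{\Gamma'}(z)\leq U_\Gamma(z)+\frac12\log2$ for all $z\in\bbC^+$.
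\end{Prop*}

\begin{proof}
Let $(M',\tau')$ be the graph product for $\Gamma'$, and let $\Delta'$ be its determinant. We keep the algebras $D,N_1,N_2$ and all the elements defined above for the graph $\Gamma$. The two graphs induce the same subgraph on $V\setminus\{v\}$, and also on the union of $\{v\}$ and its link in $\Gamma$. So $N_1$ and $N_2$ embed into $M'$, compatibly with their traces and with their common subalgebra $D$. The sum of the variables in $M'$ is $X'=x_v+y$.

In $L^2(M')$, the space $M_v^\circ$ is orthogonal to $N_2$, by \ref{fock}. Thus $\tau'(adh)=\tau(ad)\tau(h)$ for $a\in N_2$, $d\in D$ and $h\in M_v$. By linearity and normality,
\begin{equation}\label{square}
\tau'(ab)=\tau\big(E(a)E(b)\big)\hskip15pt\text{for }a\in N_2,\ b\in N_1.
\end{equation}

By the definition of $\omega_2$, we have $z-X'=G_1^{-1}+G_2^{-1}-F$ in $M'$. Hence
$$G_2(z-X')G_1F=G_2F+G_1F-G_2FG_1F=1-B_2B_1.$$
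In particular, $1-B_2B_1$ is invertible in $M'$. Taking determinants and using \ref{detformula}, we get
$$\frac{\Delta'(z-X')}{\Delta(z-X)}=\Delta'(1-B_2B_1)=\Delta'(1-C),\hskip15pt\text{where }C=H_2^{1/2}B_2B_1H_2^{-1/2}.$$
By \eqref{square}, we have $\tau'(C)=\tau'(B_2B_1)=0$. By \eqref{square} and \ref{subord}, we also have
\begin{eqnarray*}
\|C\|_2^2&=&\tau'\big((B_2^*H_2B_2)(B_1H_2^{-1}B_1^*)\big)\\
&=&\tau\big((H_1-\eta)\,B_1H_2^{-1}B_1^*\big)\\
&\leq&\tau\big(H_2^{-1}\,B_1^*H_1B_1\big)\ =\ \tau\big(H_2^{-1}(H_2-\eta)\big)\ \leq\ 1.
\end{eqnarray*}
Therefore $\Delta'(1-C)^2\leq\|1-C\|_2^2=1+\|C\|_2^2\leq2$.
\end{proof}

This completes the proof of \ref{thm2}.

\begin{Rem*}
The constant in \ref{onestep} is optimal. Take two vertices, both carrying the uniform measure on $\{-1,1\}$. The free convolution is the arcsine law, whose potential vanishes on $[-2,2]$. The classical convolution has masses $\frac14,\frac12,\frac14$ at $-2,0,2$, and its potential at $\sqrt2$ equals $\frac12\log2$.
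\end{Rem*}

\section{Hecke operators on right-angled buildings}

\subsection{The adjacency operator on chambers}

\begin{Pt*}
Let $q\geq2$ be an integer. Choose a group $\mathsf G_v$ of order $q+1$ for each of the $n$ vertices of $\Gamma$, and let $\mathsf G$ be their graph product. It is the set of chambers of the right-angled building of type $W$ in which each panel has $q+1$ chambers \cite{D98}. The elements
$$T_v=\sum_{\gamma\in\mathsf G_v\setminus\{1\}}\gamma\hskip15pt\text{satisfy}\hskip15pt T_v^2=(q-1)T_v+q$$
and generate the Hecke algebra of $W$ with parameter $q$. Their sum $T$ acts on $\ell^2(\mathsf G)$ as the adjacency operator of the chamber graph.

The von Neumann algebra of $\mathsf G$ is the graph product of those of the $\mathsf G_v$ \cite{CF17}. The law $\mu_v$ of $T_v$ has mass $q/(q+1)$ at $-1$ and mass $1/(q+1)$ at $q$. So the law of $T$ is $\mu_\Gamma$. Since the trace is faithful, a spectral projection of $T$ vanishes if and only if the corresponding Borel set is null for $\mu_\Gamma$.

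Let $\chi$ be the maximum of $\sum_vc_v$ over all admissible families. This is the fractional chromatic number of the complement of $\Gamma$.
\end{Pt*}

\begin{Prop*}\label{buildings}
If $q+1<\chi$, then $T$ has purely absolutely continuous spectrum and bounded density of states. If $q+1=\chi$, it has no eigenvalue. For any $q$, each eigenvalue of $T$ is of the form $j(q+1)-n$ with an integer $0\leq j\leq n$. If $q+1>n$, then $-n$ is an eigenvalue.
\end{Prop*}

\begin{proof}
For $\delta=(q+1)/2$ we have $p_v(\delta)=1/(q+1)$, and so $\Lambda(\delta)=\chi/(q+1)$. The first two assertions follow from \ref{thm1}, and the third from \ref{sums}. Finally, the $n$ projections onto the kernels of the $T_v+1$ intersect in a projection of trace at least $1-n/(q+1)$.
\end{proof}

\begin{Rem*}
If $\Gamma$ is a cycle of length $n\geq5$, the building is a right-angled Fuchsian building, and $\chi=n/2$. So the spectrum is purely absolutely continuous for $q+1<n/2$, and it is not for $q+1>n$. Our results do not locate the transition between these two values.
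\end{Rem*}

\end{document}
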